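\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\saw}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Fermi Acceleration by Counting Branches]{Exponential Fermi Acceleration in a Switching Billiard by Counting Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Karagulyan and Zhou that most fast orbits in a resonant square billiard with an oscillating slit accelerate exponentially. A change of variables reduces one period to shears and sawtooth kicks, and a count of branches bounds the measure of every itinerary by a Bernoulli weight. The proof covers every jump of the slit velocity except two critical values. An example shows that at a critical value the conclusion can fail.
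\end{abstract}

\tableofcontents

%-------------------------------------------------------------
\section{Introduction}

Fermi \cite{Fermi49} suggested that cosmic rays gain energy from repeated encounters with moving fields. Ulam \cite{Ulam61} turned this into a question about a ball between two walls, one of which moves periodically (see \cite{Dol08} for a survey). If the wall moves smoothly enough, invariant curves keep the energy bounded \cite{Pu83,LaLe91}. If its velocity jumps, orbits can escape \cite{Zhar98}. De Simoi and Dolgopyat \cite{deSD12} showed that the high energy dynamics is then governed by a sawtooth map, which may be elliptic or hyperbolic.

In two dimensions the energy can grow exponentially \cite{GT08}. Shah, Turaev and Rom-Kedar \cite{STR} observed this numerically in a rectangle with an oscillating slit. They explained it by a random model in which the ball passes above or below the slit with probabilities proportional to the two openings (see also \cite{GRST11}). Zhou \cite{Zhou20} proved exponential acceleration for a resonant table with two slits, where the ball is trapped in an accelerating route.

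We consider the table of Karagulyan and Zhou \cite{KZ}, which has no such trap. It is the unit square with a horizontal slit $[0,\lambda]\times\{f(t)\}$, where $f$ has period $2$. All collisions are elastic. The ball has horizontal speed $1$, so once per period it enters one of the two chambers formed by the slit. One chamber speeds it up and the other slows it down. The main theorem of \cite{KZ} says that acceleration prevails if the slit moves fast at the moments of entry and exit. Its proof, the only one we know of, uses the normal forms of \cite{Zhou20}, a modified system, distortion control, a series of growth lemmas and a sequence of stopping times. We give a proof that needs none of these.

Several ingredients are borrowed. Large slit velocities as the source of an unstable cone, the comparison of itineraries with coin tossing, and the use of a negative moment of the energy all come from \cite{KZ}. The substitution that freezes a moving wall is classical (see for instance \cite{Zhar98,Zhar2000}), and it gives the leading terms of the adiabatic coordinates of \cite{deSD12,Zhou20}. Weighing the number of cuts against the expansion is the idea behind the one-step expansion estimates of \cite{CM,CZ}. The last step is Chernoff's bound \cite{Ch52}.

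%-------------------------------------------------------------
\section{Main Result}

Throughout, $f$ is continuous and $2$-periodic, and $c\le f\le 1-c$ for some $c\in(0,1/2)$. On $[0,2]$ it is $C^1$ and piecewise $C^3$. We write $J=\dot f(0+)-\dot f(0-)$ for the jump of its velocity at even times.

The ball starts at time $0+$ from the horizontal position $x_0$, where $0<x_0<\lambda<1$, and moves to the right. Modulo $2$, it exits its chamber at time $t_1=\lambda-x_0$ and enters a chamber at time $t_2=2-\lambda-x_0$. Put $f_i=f(t_i)$, $\dot f_i=\dot f(t_i)$ and
\[
\cE=f_2\log\frac{f_2}{f_1}+(1-f_2)\log\frac{1-f_2}{1-f_1}.
\]
By Jensen's inequality, $\cE>0$ when $f_1\ne f_2$. Let $v_t$ be the vertical speed at time $t$. We fix the initial chamber, height and vertical direction arbitrarily, and let $v_0$ vary.

Label the lower chamber by $\omega=0$ and the upper one by $\omega=1$. Their heights are $l_0=f$ and $l_1=1-f$. Set
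\[
a_\omega=\int_{t_2}^{2}\frac{dt}{l_\omega^2},\qquad
b_\omega=\int_{0}^{t_1}\frac{dt}{l_\omega^2},\qquad
k_0=-l_0(0)J,\qquad k_1=l_1(0)J,
\]
\[
\delta=\min_{\omega}\frac{|a_\omega+b_\omega+k_\omega a_\omega b_\omega|}{a_\omega+b_\omega+|k_\omega|a_\omega b_\omega}\in[0,1].
\]
Thus $\delta=1$ if $J=0$, and $\delta>0$ except at the two \emph{critical} values of $J$ for which $k_\omega=-(1/a_\omega+1/b_\omega)$.

\begin{thm}[Main Theorem]\label{main}
Let $f_1\neq f_2$ and $0<\alpha<\cE/2$. There are constants
\[
\beta(f_1,f_2,\alpha)>0,\quad \iota(f_1,f_2,\alpha)>1,\quad T_*(f_1,f_2,\alpha,c)>0,\quad \dot f_*(f_1,f_2,\alpha,\lambda,x_0)>0
\]
with the following property. If $|\dot f_1|,|\dot f_2|>\dot f_*/\delta$, then there is a threshold $V_*$ such that for all $T\ge T_*$, $V_1>V_*\iota^T$ and $V_2\ge V_1+V_*$,
\begin{equation}\label{goal}
\frac{|\{v_0\in[V_1,V_2]:\ v_t\ge e^{\alpha t}v_0\ \text{ for all } t\ge T\}|}{V_2-V_1}\ge 1-e^{-\beta T}.
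\end{equation}
\end{thm}

In particular, the exponentially escaping orbits have infinite measure. The choice $\alpha=\cE/4$ gives the conclusion of \cite[Theorem 1]{KZ}. The threshold $V_*$ is chosen after $f$ and involves bounds on its derivatives, as do the error terms in \cite{KZ}. The constant $c$ enters $T_*$ only through the initial stretch $[0,t_1]$; see Remark~\ref{start}.

The statement in \cite{KZ} has no factor $\delta$. It permits a jump, but the normal forms in \cite[Section 3.2]{KZ} contain no term for it, so they describe the case $J=0$, where $\delta=1$. Theorem~\ref{main} covers this case and every non-critical jump. It leaves out the critical jumps, and it must: with a threshold $\dot f_*$ that ignores the jump, the statement is false.

\begin{thm}\label{counter}
Let $\lambda=\frac12$, $x_0=f_1=\frac14$, $f_2=\frac34$ and $c=\frac15$. There are motions $f$ with $\delta=0$ and with $\dot f_1,\dot f_2$ arbitrarily large for which, if the ball starts from the floor, no choice of positive $\alpha,\beta,\iota,T_*,V_*$ makes \eqref{goal} hold for all $T\ge T_*$, $V_1>V_*\iota^T$ and $V_2\gg V_1$.
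\end{thm}

The idea of the proof of Theorem~\ref{main} is that a slow itinerary of length $n$ is exponentially unlikely, so we can afford to lose a factor $e^{\varepsilon}$ in every period. At that precision the expansion is constant on each branch, and every branch, however short, may be counted as if it had full length. The measure of an itinerary is then at most the number of branches, times their maximal length, divided by the expansion.

Section~\ref{prelim} describes one period. Section~\ref{hyp} counts the branches, and Section~\ref{acc} deduces Theorem~\ref{main}. Section~\ref{crit}, which is not needed for the main theorem, proves Theorem~\ref{counter}.

%-------------------------------------------------------------
\section{Preliminaries}\label{prelim}

We call the intervals $(2j-1,2j+1)$, $j\in\mathbb Z$, \emph{cells}, and put $\saw{\xi}=\xi-2j$ on the $j$-th cell. This sawtooth function is discontinuous, but $\saw{\xi}^2$ extends to a Lipschitz function on $\R$. We also write
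\[
S_\tau=\mat{1}{\tau}{0}{1},\qquad h=t_2-t_1,\qquad m=\min\{f_1,f_2,1-f_1,1-f_2\},
\]
\[
w_\omega=l_\omega(t_2),\qquad r_\omega=\frac{l_\omega(t_2)}{l_\omega(t_1)}.
\]
The index $\omega$ is dropped when the chamber is fixed. In this section, implied constants may depend on $f$.

\subsection{The Adiabatic Coordinates}

Suppose the ball is in a chamber of height $l(t)$. Let $z\in[-l,l]$ be its distance from the fixed wall of the chamber, counted as negative while it moves towards that wall. Then $\dot z=v$, except at collisions with the slit, where $(z,v)$ jumps from $(l,v)$ to $(-l,v-2\dot l)$. Define $\xi$ (modulo $2$) and $p$ by
\begin{equation}\label{coord}
\saw{\xi}=z/l,\qquad p=lv-\dot l z,\qquad\text{so that}\qquad v=p/l+\dot l\saw{\xi}.
\end{equation}
Both $\xi$ and $p$ are continuous at collisions, and we lift $\xi$ to $\R$. Between collisions, $\dot\xi=p/l^2$ and $\dot p=-\ddot l z$. In the time $\tau$ given by $d\tau=dt/l^2$ we therefore have
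\begin{equation}\label{ode}
\xi'=p,\qquad p'=-g(\tau)\saw{\xi},\qquad g=l^3\ddot l.
\end{equation}
This description is exact as long as $p>\max|l\dot l|$, which guarantees $v>0$.

\begin{lemma}\label{flight}
Let $\Phi_a$ and $\Phi_b$ be the maps of $(\xi,p)$ given by the motion during $[t_2,2]$ and $[0,t_1]$ respectively. For large $P$, the maps $\Phi_a-S_a$ and $\Phi_b-S_b$ have supremum norm and Lipschitz constant $O(1/P)$ on $\R\times[P,\infty)$.
\end{lemma}

\begin{proof}
Call a map \emph{small} if it satisfies these two bounds. A composition of small perturbations of shears is a small perturbation of the product of the shears. We may therefore subdivide the time interval and assume that $g$ is $C^1$.

Put $q=\sqrt{p^2+g\saw{\xi}^2}$. This quantity is continuous along orbits, and \eqref{ode} becomes
\[
\xi'=\sqrt{q^2-g\saw{\xi}^2},\qquad q'=\frac{g'\saw{\xi}^2}{2q}.
\]
Only the Lipschitz function $\saw{\xi}^2$ appears here. So on $\{q\ge P/2\}$ this vector field differs from $(q,0)$ by a small map, and the orbits in question stay in that region. By variation of constants and Gr\"onwall's inequality, its flow over time $\tau$ differs from $S_\tau$ by a small map. The changes of variables between $(\xi,p)$ and $(\xi,q)$ at the two ends differ from the identity by small maps.
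\end{proof}

\subsection{The Normal Forms}

The remaining parts of a period are exactly piecewise affine. At even times $z$ and $v$ are continuous while $\dot l$ jumps. By \eqref{coord}, the ball receives the \emph{kick}
\begin{equation}\label{kick}
(\xi,p)\mapsto(\xi,\ p+k\saw{\xi}).
\end{equation}

To the right of the slit we unfold the motion: the height is $|\saw{Y}|$, where $\dot Y=v$ is constant. In chamber $\omega$, at the moments of entry and exit, we have $z=\saw{Y-\omega}$. So a ball that exits chamber $\omega$ in the state $(\xi,p)$ returns to the edge of the slit with
\begin{equation}\label{exit}
v=\frac{p}{l_\omega(t_1)}+\dot l_\omega(t_1)\saw{\xi},\qquad Y=\omega+l_\omega(t_1)\saw{\xi}+hv.
\end{equation}
It then enters chamber $\bar\omega$ if $Y$ lies in one of the intervals $\bar\omega+2j+(-w_{\bar\omega},w_{\bar\omega})$, $j\in\mathbb Z$. We call these the \emph{doors} of that chamber. The new state is
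\begin{equation}\label{entry}
\bar\xi=\frac{\saw{Y-\bar\omega}}{w_{\bar\omega}},\qquad \bar p=w_{\bar\omega}v-\dot l_{\bar\omega}(t_2)\saw{Y-\bar\omega}.
\end{equation}
We discard orbits that meet an endpoint of a cell in \eqref{kick} or \eqref{exit}, or an endpoint of a door in \eqref{entry}.

Let $\omega_0,p_0$ be the chamber and the value of $p$ at the start, and let $\omega_n,p_n$ be their values just after the $n$-th entry. By \eqref{ode} and \eqref{kick}, $p$ changes by $O(1)$ during one stay in a chamber. Hence $p_{n}=p_{n-1}w_{\omega_n}/l_{\omega_{n-1}}(t_1)+O(1)$. Given $\varepsilon>0$, it follows that for $P$ large enough
\begin{equation}\label{energy}
p_0,\dots,p_{n-1}\ge P\quad\Longrightarrow\quad p_n\ge m\,p_0\prod_{j=1}^n e^{-\varepsilon}r_{\omega_j}.
\end{equation}
Here we used $l_{\omega_n}(t_1)/l_{\omega_0}(t_1)\ge m$. Since $l<1$, \eqref{coord} and \eqref{exit} also give
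\begin{equation}\label{speed}
p_n\ge P\quad\Longrightarrow\quad v_t\ge p_n/2\ \text{ until the next entry.}
\end{equation}

%-------------------------------------------------------------
\section{Hyperbolicity and Itineraries}\label{hyp}

Put
\[
\mu=\delta\min\{|\dot f_1|,|\dot f_2|\},\qquad \eta=\frac{2}{m|\dot f_2|}.
\]
In this section, implied constants depend only on $f_1,f_2,\lambda,x_0$. In particular $\eta=O(1/\mu)$.

\begin{definition}[Unstable curves]
An \emph{unstable curve} $\gamma$ is a set of states in one chamber, at time $0+$ or just after an entry, which is the graph $\xi=\varphi(p)$ of an $\eta$-Lipschitz function on a bounded interval. For a subset of $\gamma$, we denote by $|\cdot|$ the Lebesgue measure of its projection to the $p$-axis.
\end{definition}

\begin{lemma}[Counting Lemma]\label{count}
For every $\varepsilon>0$ there is $\dot f_*=\dot f_*(\varepsilon,f_1,f_2,\lambda,x_0)$ such that the following holds if $\mu>\dot f_*$ and $P$ is large enough, depending on $f$. Let $L\ge1$, let $\gamma\subset\{p\ge P\}$ be an unstable curve with $|\gamma|\le L$, and let $\bar\omega\in\{0,1\}$. Only finitely many points of $\gamma$ are discarded up to the next entry. The points that enter chamber $\bar\omega$ form $N$ arcs. Each arc is mapped onto an unstable curve of measure at most $\bar L$, with distances in $p$ expanded at least $\Lambda$ times, where
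\[
\bar L\ge 1,\qquad N\bar L/\Lambda\le e^{\varepsilon}w_{\bar\omega}L.
\]
\end{lemma}

\begin{proof}
We take $\mu$ large. We write $\Delta$ for the difference between the orbits of two points of the same arc, so that initially $|\Delta\xi|\le\eta|\Delta p|$. We use repeatedly that an interval of length $x$ meets at most $x/2+2$ cells, and at most $x/2+2$ doors of a given chamber.

\emph{Step 1: the chamber.} Without the errors of Lemma~\ref{flight}, the linear part of the passage through the chamber is
\begin{equation}\label{G}
G=S_b\mat{1}{0}{k}{1}S_a=\mat{1+kb}{B}{k}{1+ka},\qquad B=a+b+kab.
\end{equation}
Since $a,b\ge t_1$, the numbers $1$ and $a$ and all entries of $G$ are
\begin{equation}\label{size}
O(a+b+|k|ab)=O(|B|/\delta).
\end{equation}
If $\gamma$ starts at time $0+$, we put $a=k=0$ and omit the first cut below; \eqref{size} still holds. We take $P$ so large that the errors from Lemma~\ref{flight} contribute at most $\eta|\Delta p|$ to each difference, both at the kick and at the exit.

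At the kick, the difference of the $\xi$-coordinates is $(a+O(\eta))\Delta p$. This coordinate is thus monotone along $\gamma$, with a range of length at most $2aL$. We cut $\gamma$ into at most $aL+2$ arcs, on each of which it stays in one cell, so that \eqref{kick} is affine. On each arc, the state $(\xi_e,p_e)$ at the exit satisfies, by \eqref{G} and \eqref{size},
\begin{equation}\label{atexit}
\Delta\xi_e=B\,(1+O(1/\mu))\,\Delta p,\qquad \Delta p_e=O(|B|/\delta)\,\Delta p.
\end{equation}
So $\xi_e$ is monotone on each arc, and its ranges have total length at most $2|B|L$. We cut again so that $\xi_e$ stays in one cell. By \eqref{size} and $L\ge 1$, the number of arcs is now
\[
N_0\le |B|L+2(aL+2)=O(|B|L/\delta).
\]

\emph{Step 2: the right part of the table.} On each of these arcs \eqref{exit} is affine. As $|\dot l(t_1)|=|\dot f_1|\ge\mu/\delta$, \eqref{atexit} gives
\[
\Delta v=\dot l(t_1)B\,(1+O(1/\mu))\,\Delta p,\qquad
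\Delta Y=h\,\dot l(t_1)B\,(1+O(1/\mu))\,\Delta p.
\]
Put $A=h|\dot f_1B|$, and note that $N_0=O(AL/\mu)$. The function $Y$ is monotone on each arc, and its $N_0$ ranges have total length at most $AL(1+O(1/\mu))$. Hence the number of subarcs that land in a door of chamber $\bar\omega$ is
\[
N\le \tfrac12AL(1+O(1/\mu))+2N_0=\tfrac12AL(1+O(1/\mu)).
\]
Only the finitely many cut points are discarded.

\emph{Step 3: the entry.} On each subarc \eqref{entry} is affine, and $\Delta v=O(|\Delta Y|)$ by Step~2. Therefore
\[
\Delta\bar\xi=\Delta Y/w_{\bar\omega},\qquad \Delta\bar p=-\dot l_{\bar\omega}(t_2)\,(1+O(1/\mu))\,\Delta Y.
\]
Since $|\dot l_{\bar\omega}(t_2)|=|\dot f_2|$ and $w_{\bar\omega}\ge m$, we get $|\Delta\bar\xi|\le\eta|\Delta\bar p|$, so the image is an unstable curve. A door has length $2w_{\bar\omega}$, so we may take
\[
\bar L=2w_{\bar\omega}|\dot f_2|\,(1+O(1/\mu))\ge1,\qquad \Lambda=A|\dot f_2|\,(1-O(1/\mu)).
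\]
Then $N\bar L/\Lambda\le w_{\bar\omega}L(1+O(1/\mu))$, which proves the lemma.
\end{proof}

For an unstable curve $\gamma$, let $\gamma[\omega_1\dots\omega_n]$ be the set of its points whose next $n$ entries are into the chambers $\omega_1,\dots,\omega_n$ and which satisfy $p_0,\dots,p_{n-1}\ge P$. Here $p_0$ is the value of $p$ on $\gamma$. For $n=0$ this set is $\gamma$.

\begin{prop}\label{itin}
Let $\varepsilon,\mu,P$ be as in Lemma~\ref{count}. If $\gamma$ is an unstable curve, $L\ge 1$ and $|\gamma|\le L$, then for every $n\ge0$ and every itinerary
\[
|\gamma[\omega_1\dots\omega_n]|\le L\prod_{j=1}^n e^{\varepsilon}w_{\omega_j}.
\]
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Apply Lemma~\ref{count} to $\gamma\cap\{p\ge P\}$ with $\bar\omega=\omega_1$. Apply the induction hypothesis, with $\bar L$ in place of $L$, to each of the $N$ image curves. Pulling back to $\gamma$ divides measures by at least $\Lambda$, so
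\[
|\gamma[\omega_1\dots\omega_n]|\le\frac{N\bar L}{\Lambda}\prod_{j=2}^n e^{\varepsilon}w_{\omega_j}\le L\prod_{j=1}^n e^{\varepsilon}w_{\omega_j}.\qedhere
\]
\end{proof}

%-------------------------------------------------------------
\section{Exponential Acceleration}\label{acc}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha'$ be the midpoint of $(\alpha,\cE/2)$. The function
\[
\rho(s)=w_0r_0^{-s}+w_1r_1^{-s}
\]
satisfies $\rho(0)=1$ and $\rho'(0)=-\cE<-2\alpha'$. We can therefore fix $s>0$, and then $\varepsilon>0$, depending only on $f_1,f_2,\alpha$, such that
\[
\vartheta:=e^{\varepsilon+s(2\alpha'+\varepsilon)}\rho(s)<1.
\]
Put $\iota=e^{(\alpha'-\alpha)/2}$ and $\beta=\frac s2\log\iota$. Take $\dot f_*$ from Lemma~\ref{count}, and take $P$ so large that this lemma, \eqref{energy} and \eqref{speed} hold.

By \eqref{coord}, the initial states have a fixed $\xi$, and $p_0$ is an affine function of $v_0$ with slope $l_{\omega_0}(0)\ge c$. Choose $V_*\ge\max\{1/c,\,2P/(mc)\}$ so large that $p_0\ge cv_0/2$ for $v_0\ge V_*$. The states with $v_0\in[V_1,V_2]$ form an unstable curve $\gamma$ with $L:=|\gamma|\ge1$. Proportions in $\gamma$ equal proportions in $[V_1,V_2]$.

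Call an itinerary $\omega_1\dots\omega_n$ \emph{slow} if
\[
\prod_{j=1}^n e^{-\varepsilon}r_{\omega_j}<\iota^{-T}e^{2\alpha' n}.
\]
Let $Z$ be the union of the sets $\gamma[\omega_1\dots\omega_n]$ over all slow itineraries of all lengths $n\ge1$. A slow itinerary satisfies $1<\iota^{-sT}\prod_{j}e^{s(2\alpha'+\varepsilon)}r_{\omega_j}^{-s}$. Multiply the bound of Proposition~\ref{itin} by the right-hand side and sum over all itineraries. This gives
\begin{equation}\label{Z}
\frac{|Z|}{L}\le\iota^{-sT}\sum_{n\ge1}\vartheta^n=\frac{\vartheta}{1-\vartheta}\,e^{-2\beta T}.
\end{equation}

Now take a point of $\gamma\setminus Z$. We claim that, apart from countably many discarded points,
\begin{equation}\label{growth}
p_n\ge m\,p_0\,\iota^{-T}e^{2\alpha' n}\ge P\qquad\text{for all }n\ge0.
\end{equation}
The second inequality holds because $p_0\ge cV_*\iota^T/2$. The first is clear for $n=0$. If \eqref{growth} holds up to $n-1$, then the point lies in some $\gamma[\omega_1\dots\omega_n]$. This itinerary is not slow, so \eqref{energy} gives \eqref{growth} for $n$.

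Let $t\ge T$, and let $n$ be the number of entries up to time $t$. Then $2n>t-2$ and $e^{(\alpha'-\alpha)t}\ge\iota^{2T}$. By \eqref{speed} and \eqref{growth},
\[
v_t\ge\frac{mc}{4}\,\iota^{-T}e^{\alpha'(t-2)}v_0\ge\frac{mc}{4}e^{-2\alpha'}\iota^{T}\cdot e^{\alpha t}v_0.
\]
Choose $T_*>0$ such that $\frac{mc}{4}e^{-2\alpha'}\iota^{T_*}\ge1$ and $\frac{\vartheta}{1-\vartheta}e^{-\beta T_*}\le1$. Then \eqref{goal} follows from \eqref{Z}.
\end{proof}

\begin{rmk}\label{start}
The proof in \cite{KZ} starts the ball as it leaves a chamber, at time $t_1$, with $Y$ fixed. This case is covered too. Measure the initial segment by $v_0$ and put $p_0=v_0$, $L=V_2-V_1$. Then $\Delta Y=h\Delta v_0$ at time $t_2$, so Lemma~\ref{count} holds for this segment by Step~3 alone, with $A=h$ and $N\le hL/2+2$, once $V_*$ is large. Estimates \eqref{energy} and \eqref{speed} are unchanged. The factor $c$ is no longer lost at the start, so $T_*$, like $\beta$ and $\iota$, depends only on $f_1,f_2,\alpha$.
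\end{rmk}

%-------------------------------------------------------------
\section{The Critical Jumps}\label{crit}

When $B=0$ in \eqref{G}, the stretching at the entry can cancel the stretching at the exit. We use this to build elliptic islands of positive density. Islands caused by a velocity jump were found for the Fermi--Ulam model in \cite{deSD12}.

\begin{proof}[Proof of Theorem~\ref{counter}]
Here $t_1=\frac14$, $t_2=\frac54$ and $h=1$.

\emph{Step 1: the profile.} Start with a smooth $f:[0,2]\to(\frac15,\frac45)$ with the given values $f_1,f_2$ and with $f(0)=f(2)=\frac12$. It is not constant on $[0,t_1]$ or on $[t_2,2]$, so $f^{-3}$ and $(1-f)^{-3}$ are linearly independent on each of these intervals. Hence we can add to $f$ a combination of four bump functions, supported in the interiors of these intervals, so that $(a_0,a_1,b_0,b_1)$ depends on the four coefficients by a local diffeomorphism. We use this to put all four integrals in $\frac{8}{d}\mathbb Z$ for some odd $d$.

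We can now give $J,\dot f_1,\dot f_2$ any values by uniformly small changes of $f$ near $0,t_1,t_2$ that keep its values at these points. The bumps then restore the four integrals.

\emph{Step 2: the slopes.} Choose $J$ so that $B_0=0$. Then $\delta=0$, and the diagonal entries of $G_0$ are $-\nu$ and $-1/\nu$, where $\nu=b_0/a_0$. Also $J>0$, so $k_1>0$ and $B_1>0$.

Define the \emph{limit system} by replacing $\Phi_a,\Phi_b$ with $S_a,S_b$. In the coordinates $(Y,v)$, its linear part from entry to exit is
\[
M_\omega=\mat{l_\omega(t_1)}{0}{\dot l_\omega(t_1)}{1/l_\omega(t_1)}G_\omega\mat{1/l_\omega(t_2)}{0}{-\dot l_\omega(t_2)}{l_\omega(t_2)}.
\]
Let $\dot f_1=u$ and $\dot f_2=\sigma u$, and put $E=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. For fixed $\sigma>0$ and $u\to\infty$,
\[
M_0=u\Big(\frac{\sigma}{\nu f_1}-\frac{\nu}{f_2}\Big)E+O(1),\qquad M_1=-\sigma u^2B_1E+O(u).
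\]
Since $\operatorname{tr}(S_1ES_1E)=1$, the matrix $Q=S_1M_1S_1M_0$ has
\[
\operatorname{tr}Q=-\sigma B_1\Big(\frac{\sigma}{\nu f_1}-\frac{\nu}{f_2}\Big)u^3+O(u^2).
\]
The leading coefficient changes sign at $\sigma_0=\nu^2f_1/f_2$. So for every large $u$ there is $\sigma\in(\sigma_0/2,2\sigma_0)$ with $\operatorname{tr}Q=0$. We fix such $u$ and $\sigma$. As $\det Q=1$, we have $Q^4=\mathrm{Id}$.

\emph{Step 3: the islands.} Let $n$ be an odd multiple of $d$. Start the limit system at time $0+$ in the lower chamber with $(\xi,p)=(0,3n/4)$. All the numbers $a_\omega p$ and $b_\omega p$ are even integers. So the ball exits with $\saw{\xi}=0$ and $v=3n$, arrives at the center of an upper door, and enters with $(\xi,p)=(0,3n/4)$. It then exits with $v=n$, arrives at the center of a lower door, and again enters with $(0,3n/4)$. The orbit therefore has period $4$, and it passes through the centers of all the cells and doors it meets.

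Near this orbit the time-$4$ map is affine, with a linear part that is conjugate to $Q$ and independent of $n$. Hence there is $\kappa>0$, independent of $n$, such that limit orbits starting within distance $2\kappa$ of it stay within distance $\frac18$ of it at all kicks, exits and entries. In particular they stay at distance at least $\frac18$ from the endpoints of cells and doors.

Fix $T\in4\mathbb N$. By Lemma~\ref{flight}, the true orbits with the same initial states follow these limit orbits up to time $T$ with error $O(1/n)$. So they satisfy $v_T=v_0+O(1)\le2v_0$ for large $n$. A ball starting from the floor has $(\xi,p)=(0,v_0/2)$, so this applies whenever $|v_0-3n/2|<2\kappa$. These speeds have density $4\kappa/(3d)$, which does not depend on $T$. Choose $T\ge T_*$ with $e^{\alpha T}>2$ and $e^{-\beta T}<\kappa/d$. Then \eqref{goal} fails for all large $V_1$ and all $V_2\ge2V_1$.
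\end{proof}

The islands are open sets whose size does not depend on $n$. The failure therefore persists if one averages over the initial height, or starts the ball at time $t_1$.

\end{document}
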